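\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{example}[df]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{A short proof that the Star Procedure yields a Cantorval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The achievement set $E(a_n)$ of a summable sequence of positive numbers consists of all subsums of $\sum a_n$. Nowakowski proved that it is a Cantorval whenever a recursive system of inequalities, called the Star Procedure, never breaks. We give a short, self-contained proof of this theorem. It replaces the analysis of gaps by one rule for refining a finite list of intervals. The same argument allows weak inequalities and, apart from one explicit exception, repeated terms.
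\end{abstract}
\maketitle

\section{Introduction}

Consider a convergent series $\sum a_n$ with positive, nonincreasing terms, and write $r_n=\sum_{i>n}a_i$ for $n\ge0$. Its \emph{achievement set} is
$$E=E(a_n):=\Big\{\sum_{n\in S}a_n\colon S\subset\N\Big\}.$$

Kakeya \cite{Kakeya} showed that $E$ is compact and perfect. He also found that it is a finite union of intervals if $a_n\le r_n$ for all large $n$, and a Cantor set if $a_n>r_n$ for all large $n$. By a theorem of Guthrie and Nymann \cite{GN,NS}, only one further type occurs, the Cantorval. Here a \emph{gap} of a compact set is a component of its complement, and a \emph{Cantorval} is a compact perfect subset of $\R$ such that both gaps and nontrivial components accumulate at every endpoint of a gap.

The hard part in recognizing a Cantorval is to find an interval in $E$; see the survey \cite{GP} for the known methods. Nowakowski \cite[Theorem 3.1]{Now} gave a sufficient condition, the Star Procedure, which requires neither self-similarity nor arithmetic structure. He used it to obtain new multigeometric Cantorvals and to answer a question of Marchwicki and Miska \cite{MM}. His proof, the only one we know of, follows the gaps that appear during the construction of $E$. It attaches a family of gaps to every overlap, determines their positions in three cases, sorts all gaps into families, and then shows by a descent that the gaps attached to overlaps are covered.

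We prove the same theorem by following a finite list of intervals instead. The idea of building runs of close subsums by induction is not new. The nearest model is due to Marchwicki, Nowakowski and Prus-Wi\'sniowski \cite[Proposition 2.8 and the proof of Theorem 3.1]{MNP}; see also \cite{BFS}. The alternating pattern in Lemma \ref{zip} below is the one displayed for gaps in Cases 1 and 3 of the proof in \cite{Now}. Our simplification comes from two observations. First, the two long conditions of the Star Procedure describe the same interleaving, with two different shifts. Second, the list need not run from left to right, and its consecutive terms need not even meet. It is enough that each term begins before the previous one ends. Hence we never have to determine the order of the intervals, or which interval covers which gap.

Section 2 contains the notation and three elementary lemmas, and Section 3 the proof of the theorem. In Section 4 we illustrate the construction, weaken the assumptions, and recover two further results of \cite{Now}. The only fact taken from the literature is that achievement sets are compact and perfect.

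\section{Preliminaries}

We work in the setting of \cite{Now}. Empty sums are equal to $0$.

\begin{df}\label{as}
Let $(a_n)$ be a strictly decreasing summable sequence of positive numbers such that $a_1<r_1$ and each of the inequalities $a_n>r_n$ and $a_n<r_n$ holds infinitely often. Split $K=\{i\colon a_i>r_i\}$ into maximal blocks of consecutive integers
$$K_n=\{k_n,\dots,p_n\},\qquad p_n=k_n+m_n-1,$$
numbered from left to right, and put $p_0=0$. Then $p_{n-1}\le k_n-2$ for all $n\in\N$. For every $i\in\N$, also for $i\in K$, put $\delta_i=r_i-a_i$.
\end{df}

The endpoints of an interval $A$ are denoted by $l(A)$ and $r(A)$. Let $F_j$ be the set of subsums of $a_1,\dots,a_j$, with $F_0=\{0\}$. A \emph{$j$-interval} is an interval $A=[s,s+r_j]$ with $s\in F_j$. It contains the two $(j+1)$-intervals
$$A_0=[s,s+r_{j+1}],\qquad A_1=[s+a_{j+1},s+r_j].$$
We abbreviate $(A_0)_1$ to $A_{01}$, and so on.

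\begin{df}
A \emph{$j$-chain from $u$ to $v$} is a finite nonempty sequence of $j$-intervals whose first term has left endpoint $u$ and whose last term has right endpoint $v$. Its \emph{overlaps} are the numbers $r(A)-l(B)$, where $B$ is the term immediately following $A$.
\end{df}

An overlap is just a real number, and it may exceed the length of the intervals. If we concatenate a $j$-chain ending at $v$ with a $j$-chain starting at $u'$, then the only new overlap is $v-u'$.

\begin{lemma}\label{cover}
Let $x\in\R$. Suppose that for infinitely many $j$ there is a $j$-chain with nonnegative overlaps from some $u\le x$ to some $v\ge x$. Then $x\in E$.
\end{lemma}

\begin{proof}
In such a chain, let $A$ be the last term with $l(A)\le x$. If $A$ ends the chain, then $r(A)=v\ge x$. If $A$ is followed by $B$, then $r(A)\ge l(B)>x$. So $x\in A$, and $x$ is within $r_j$ of $l(A)\in E$. Since $r_j\to0$ and $E$ is closed, $x\in E$.
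\end{proof}

For $k\le p$ and $d\in\R$ put
$$W_{k,p}(d)=\{r_p-d\}\cup\{d+\delta_j\colon k<j\le p\}.$$

\begin{lemma}\label{zip}
Let $k\le p$, let $A,B$ be $k$-intervals and let $d=l(B)-l(A)$. Then there is a $p$-chain from $l(A)$ to $r(B)$ with all overlaps in $W_{k,p}(d)$.
\end{lemma}

\begin{proof}
We use induction on $p-k$. If $k=p$, take the chain $(A,B)$, whose overlap is $r_p-d$. If $k<p$, then the pairs $(A_0,B_0)$ and $(A_1,B_1)$ have the same shift $d$. So there are $p$-chains from $l(A)$ to $r(B_0)$ and from $l(A_1)$ to $r(B)$ with overlaps in $W_{k+1,p}(d)$. Concatenate them. The new overlap is
\[
r(B_0)-l(A_1)=l(B)+r_{k+1}-l(A)-a_{k+1}=d+\delta_{k+1}.\qedhere
\]
\end{proof}

The last lemma is a well-known consequence of the Guthrie--Nymann theorem. For completeness we include a direct proof along standard lines (compare \cite{GN,Nit}).

\begin{lemma}\label{type}
Let $(a_n)$ be positive, nonincreasing and summable, with $a_k>r_k$ for infinitely many $k$. If $E$ has nonempty interior, then it is a Cantorval.
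\end{lemma}

\begin{proof}
Let $E_N\subset[0,r_N]$ be the achievement set of $(a_i)_{i>N}$. As $E=F_N+E_N$ is a finite union of translates of the closed set $E_N$, every $E_N$ has nonempty interior. Moreover, $E_j\subset E_N$ for $j>N$, and by monotonicity $(r_k,a_k)$ is a gap of $E_N$ whenever $k>N$ and $a_k>r_k$. Hence both gaps and nontrivial components of $E_N$ accumulate at $0$.

Let $(\alpha,\beta)$ be a gap of $E$, where $-\infty\le\alpha<\beta<\infty$, and choose $N$ with $r_N<\beta-\alpha$. If $s\in F_N$ and $s<\beta$, then $s\le\alpha$, so $s+r_N<\beta$. Therefore $\beta\in F_N$, and $E$ coincides with $\beta+E_N$ near $\beta$. This gives the required accumulation at $\beta$. Left endpoints of gaps follow by the symmetry $E=r_0-E$.
\end{proof}

\section{Main result}

We first recall the procedure from \cite{Now}, writing $\M_n$ for the set of the numbers denoted there by $M^n_i$.

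\begin{df}[Star Procedure]
Let $(a_n)$ be as in Definition \ref{as} and put $\M_1=\{\delta_i\colon 1\le i\le k_1-2\}$. Given $\M_n$, write $k=k_n$, $m=m_n$, $p=p_n$ and consider the conditions
\begin{align*}
(*)\quad&\begin{cases}
M-a_k>0,\\
r_k+r_p-M>0,\\
M-2a_{k+j}-\sum_{i=1}^{j-1}a_{k+i}>0\quad\text{for }1\le j<m;
\end{cases}\\
(**)\quad&\ \ M-2a_k>0;\\
(*')\quad&\begin{cases}
\delta_{k-1}-\sum_{i=1}^{m-1}a_{k+i}>0,\\
2r_{k+j}-\delta_{k-1}+\sum_{i=1}^{j-1}a_{k+i}>0\quad\text{for }1\le j<m.
\end{cases}
\end{align*}
The procedure \emph{breaks} unless $(*')$ holds and each $M\in\M_n$ satisfies $(*)$ or $(**)$. If it does not break, then $\M_{n+1}$ consists of
\begin{itemize}
\item the left-hand sides in $(*')$;
\item for each $M\in\M_n$, the left-hand sides in the condition that $M$ satisfies;
\item the numbers $\delta_i$ with $p_n<i\le k_{n+1}-2$.
\end{itemize}
\end{df}

One could also put into $\M_{n+1}$ the left-hand sides of true inequalities belonging to a condition that fails as a whole. This would only make the hypothesis below more restrictive.

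\begin{theorem}\label{main}
Let $(a_n)$ be as in Definition \ref{as} and suppose that the Star Procedure never breaks. Then $E(a_n)$ is a Cantorval. It contains the nondegenerate interval $[\sigma,r_0-\sigma]$, where $\sigma=\sum_{n=1}^\infty a_{k_n}$.
\end{theorem}

\begin{proof}
Fix $n$ and write $k=k_n$, $m=m_n$, $p=p_n$. Substitute
$$\sum_{i=1}^{j-1}a_{k+i}=r_k-r_{k+j}-a_{k+j},\quad \sum_{i=1}^{m-1}a_{k+i}=r_k-r_p,\quad \delta_{k-1}=r_k-(a_{k-1}-a_k)$$
into $(*)$ and $(*')$. In each of them the left-hand sides in the last two lines become $r_p-d$ and $d+\delta_{k+j}$, with $d=M-r_k$ in $(*)$ and $d=a_{k-1}-a_k$ in $(*')$. Thus the sets of left-hand sides are
\begin{equation}\label{sides}
\{M-a_k\}\cup W_{k,p}(M-r_k)\ \text{ for }(*),\qquad W_{k,p}(a_{k-1}-a_k)\ \text{ for }(*').
\end{equation}

\medskip
\noindent\textbf{Claim.} \emph{If there is a $p_{n-1}$-chain from $u$ to $v$ with overlaps in $\M_n$, then there is a $p_n$-chain from $u+a_{k_n}$ to $v-a_{k_n}$ with overlaps in $\M_{n+1}$.}
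\medskip

Replacing each term $A$ of an $(i-1)$-chain by the two terms $A_0,A_1$ gives an $i$-chain with the same ends, whose only new overlap is $\delta_i$. Doing so for $p_{n-1}<i\le k-2$, we get a $(k-2)$-chain from $u$ to $v$ with overlaps still in $\M_n$.

For each term $A$ of this chain, apply Lemma \ref{zip} to the pair $(A_{01},A_{10})$, whose shift is $a_{k-1}-a_k$. We obtain a $p$-chain $\Gamma_A$ from $l(A)+a_k$ to $r(A)-a_k$. By \eqref{sides}, its overlaps lie in $\M_{n+1}$. It remains to join $\Gamma_A$ to $\Gamma_B$ whenever $B$ is the term following $A$. Let $M=r(A)-l(B)\in\M_n$.

\textbf{Case 1.} $M$ satisfies $(**)$. Put $\Gamma_B$ directly after $\Gamma_A$. The new overlap is
$$(r(A)-a_k)-(l(B)+a_k)=M-2a_k\in\M_{n+1}.$$

\textbf{Case 2.} $M$ satisfies $(*)$. Apply Lemma \ref{zip} to the pair $(B_{00},A_{11})$, whose shift is $(r(A)-r_k)-l(B)=M-r_k$. We obtain a $p$-chain from $l(B)$ to $r(A)$, with overlaps in $\M_{n+1}$ by \eqref{sides}. Insert it between $\Gamma_A$ and $\Gamma_B$. The two new overlaps are
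$$(r(A)-a_k)-l(B)=r(A)-(l(B)+a_k)=M-a_k\in\M_{n+1}.$$

The resulting chain runs from $u+a_k$ to $v-a_k$, which proves the Claim.

\medskip
Now start from the $0$-chain with the single term $[0,r_0]$, which has no overlaps. For every $n$, the Claim gives a $p_n$-chain from $\sum_{i\le n}a_{k_i}$ to $r_0-\sum_{i\le n}a_{k_i}$ with overlaps in $\M_{n+1}\subset[0,\infty)$. By Lemma \ref{cover}, $E$ contains every $x$ with $\sigma\le x\le r_0-\sigma$. The pairs of indices $\{k_n-1,k_n\}$ are disjoint, so
\begin{equation}\label{length}
r_0-2\sigma\ \ge\ \sum_{n=1}^\infty(a_{k_n-1}-a_{k_n}).
\end{equation}
The right-hand side is positive, and hence $E$ is a Cantorval by Lemma \ref{type}.
\end{proof}

\section{Examples and applications}

We begin with the chains in the simplest case.

\begin{example}
For the Guthrie--Nymann sequence $a_{2n-1}=3/4^n$, $a_{2n}=2/4^n$ we have $k_n=p_n=2n$ and $\M_{n+1}=\{\frac23\cdot4^{-n}\}$, and only Case 2 occurs. The first step gives the chain $(A,B)$ with left endpoints $\frac24,\frac34$. The second gives
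$$(A_{01},A_{10},\ B_{00},A_{11},\ B_{01},B_{10}),$$
with left endpoints $\frac{10}{16},\frac{11}{16},\dots,\frac{15}{16}$. In the limit we get the familiar inclusion $[\frac23,1]\subset E$.
\end{example}

Sequences with repeated terms are proposed at the end of \cite{Now} as a direction for generalization. Our proof applies to them unchanged.

\begin{corollary}\label{weak}
Allow $(a_n)$ in Definition \ref{as} to be nonincreasing, and replace $>$ by $\ge$ in $(*)$, $(**)$ and $(*')$. Suppose that the procedure never breaks. Then $E(a_n)$ is a Cantorval, unless $k_n=2n$ and $a_{2n-1}=a_{2n}$ for all $n$, in which case it is a Cantor set.
\end{corollary}

\begin{proof}
Lemma \ref{cover} needs only nonnegative overlaps, and strict monotonicity was used only to deduce $r_0>2\sigma$ from \eqref{length}. The inequality in \eqref{length} is strict unless the pairs $\{k_n-1,k_n\}$ exhaust $\N$, that is, unless $k_n=2n$ for all $n$. So $r_0>2\sigma$ outside the exceptional case.

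In the exceptional case, a $(2n-2)$-interval with left endpoint $s$ gives rise to just three $2n$-intervals, with left endpoints $s$, $s+a_{2n}$ and $s+2a_{2n}$. They are disjoint because $a_{2n}>r_{2n}$. By induction all distinct $2n$-intervals are disjoint, so $E$ has empty interior.
\end{proof}

The exception does occur: for $a_{2n-1}=a_{2n}=4^{-n}$ the procedure never breaks, and $\M_{n+1}=\{r_{2n}\}$.

The proof in \cite{Now} ends by showing that every point of $[0,r_0]$ outside a certain family $\G$ of open intervals belongs to $E$. This also follows from the Claim. To describe $\G$, let $C_n$ be the union of the pairwise disjoint intervals $[s,s+r_{p_n}]$, where $s$ is a subsum of $a_{k_n+1},\dots,a_{p_n}$. Put $U_0=\{0\}$ and $V_0=\{r_0\}$. Let $\G_n$ consist of the intervals $u+L$ and $v-L$, where $u\in U_{n-1}$, $v\in V_{n-1}$ and $L$ is a component of $[0,a_{k_n})\setminus C_n$. Obtain $U_n$ from $U_{n-1}$ by adding the right endpoints of these intervals, and $V_n$ from $V_{n-1}$ by adding their left endpoints. Then $\G=\bigcup_n\G_n$.

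\begin{corollary}
Under the assumptions of Theorem \ref{main}, $[0,r_0]\setminus\bigcup\G\subset E$.
\end{corollary}

\begin{proof}
Fix $x\in[0,r_0]\setminus\bigcup\G$. By Lemma \ref{cover} it suffices to find, for each $n\ge0$, a $p_n$-chain with overlaps in $\M_{n+1}$ from some $u\in U_n$ to some $v\in V_n$, where $u\le x\le v$. For $n=0$ take $[0,r_0]$. Let $u,v$ be the ends of the chain found for $n-1$. If $u+a_{k_n}\le x\le v-a_{k_n}$, apply the Claim. Otherwise, since $x\notin\bigcup\G_n$, the point $x$ lies in a component of $u+C_n$ or of $v-C_n$. This component is a $p_n$-interval with left endpoint in $U_n$ and right endpoint in $V_n$, and we take it as a one-term chain.
\end{proof}

Finally, \eqref{sides} shortens the verification of Nowakowski's answer to the question from \cite{MM}. Up to a constant factor, the sequence below is the one from \cite[Theorem 4.1]{Now}, written in closed form.

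\begin{theorem}
Let $K\subset\N\setminus\{1\}$ be infinite with infinite complement, let $K_n=\{k_n,\dots,p_n\}$ be its maximal blocks, and let $p_0=0$. Put
$$a_i=\begin{cases}
2^{-i}&\text{if }p_{n-1}<i\le k_n-2,\\
2^{-i}+2^{-p_n}&\text{if }i=k_n-1,\\
2^{1-i}&\text{if }i\in K_n.
\end{cases}$$
Then $\{i\colon a_i>r_i\}=K$ and $E(a_n)$ is a Cantorval.
\end{theorem}

\begin{proof}
The sequence is strictly decreasing. Put $\tau_n=\sum_{j>n}2^{1-k_j}$ for $n\ge0$. Since $k_{n+j}\ge p_n+2j$ for $j\ge1$, we have $0<\tau_n<2^{-p_n}$. The sum of $a_i-2^{-i}$ over $p_{n-1}<i\le p_n$ equals $2^{1-k_n}$. Hence, with $k=k_n$ and $p=p_n$, we have $r_i=2^{-i}+\tau_{n-1}$ for $p_{n-1}\le i\le k-2$, and $r_i=2^{1-i}-2^{-p}+\tau_n$ for $i\in K_n$. It follows that
$$\delta_i=\begin{cases}
\tau_{n-1}>0&\text{if }p_{n-1}<i\le k-2,\\
r_k-2^{-p}\ge\tau_n>0&\text{if }i=k-1,\\
\tau_n-2^{-p}<0&\text{if }i\in K_n.
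\end{cases}$$
This proves the first assertion and shows that $(a_n)$ is as in Definition \ref{as}.

For $M=\tau_{n-1}$ we have $M-a_k=\tau_n$ and $M-r_k=2^{-p}=a_{k-1}-a_k$. Also $W_{k,p}(2^{-p})=\{\tau_n\}$. By \eqref{sides}, all left-hand sides in $(*)$ and $(*')$ equal $\tau_n>0$. By induction the procedure never breaks, with $\M_n\subset\{\tau_{n-1}\}$ for all $n$. So Theorem \ref{main} applies.
\end{proof}

\end{document}
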